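\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\hcirc}{\mathring{h}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\title{The Willmore center of mass under optimal decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and T.~Koerber have identified the center of the asymptotic foliation by area-constrained Willmore spheres with the Hamiltonian center of mass for metrics that differ from Schwarzschild by $O(|x|^{-2})$ and whose scalar curvature satisfies a growth and a symmetry condition. We find the optimal form of this result. If the perturbation decays at rate $p$ and its odd part at rate $q\leq 2$, the two centers agree provided that $p+q>3$. We also obtain the best constant in the growth condition and a sharp symmetry condition. If $p+q\leq 3$, the conclusion fails even for scalar-flat ends. The two centers may exist and differ, and an end that satisfies the Regge--Teitelboim conditions need not be foliated by almost round area-constrained Willmore spheres.
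\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian $3$-manifold with scalar curvature $R$ that describes a time slice of an isolated gravitational system. We identify the complement of a compact subset of $M$ with $\{x\in\RR^3:|x|>1\}$ and write
\[
g=\Big(1+\frac{m}{2\,|x|}\Big)^4\,\bar g+\sigma ,
\]
where $m>0$ and $\bar g$ is the Euclidean metric. Quantities with a bar refer to $\bar g$. For a tensor $T$, the notation $T=O_k(|x|^{-p})$ means that $\partial_IT=O(|x|^{-p-|I|})$ for all multi-indices $I$ with $|I|\leq k$, and $o_k$ is used in the same way. The even and odd parts $\frac12(T(x)\pm T(-x))$, taken componentwise, are denoted by $T^\even$ and $T^\odd$.

The Hamiltonian center of mass of T.~Regge and C.~Teitelboim \cite{RT} and of R.~Beig and N.~\'O Murchadha \cite{BO} is the limit $C=\lim_{\lambda\to\infty}C(\lambda)$, if it exists, of
\begin{equation}\label{flux}
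C^\ell(\lambda)=\frac{1}{16\pi m}\int_{S_\lambda(0)}\Big[x_\ell\,(\bar\dv\, g-d\,\bar\tr\, g)(\bar\nu)-g(\bar\nu,e_\ell)+\bar\nu_\ell\,\bar\tr\, g\Big]\dd\bar\mu,\qquad \ell=1,2,3 .
\end{equation}
Only $\sigma^\odd$ contributes to this integral. G.~Huisken and S.-T.~Yau \cite{HY} have proposed to locate the center of mass by a foliation with constant mean curvature spheres instead. By work of L.-H.~Huang \cite{Huang} and of C.~Nerz \cite{Nerz}, such a foliation exists and is centered at $C$ under the Regge--Teitelboim conditions, in particular if $\sigma=O_k(|x|^{-1})$ and $\sigma^\odd=O_k(|x|^{-2})$ for all $k$ and $R=0$ outside a compact set.

A second canonical class of surfaces consists of the critical points of the Hawking mass, or equivalently of $\int_\Sigma H^2\dd\mu$, among surfaces of fixed area. These area-constrained Willmore surfaces are the solutions of
\[
E:=\Delta H+\big(|\hcirc|^2+\Ric(\nu,\nu)+\kappa\big)H=0
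\]
for some $\kappa\in\RR$. Here, $\nu$ is the outward normal, $H$ the mean curvature, and $\hcirc$ the traceless second fundamental form. In terms of the Gauss curvature $K$, the Gauss equation gives
\begin{equation}\label{E}
E=\Delta H+\Big(\tfrac12\,\big(R+|\hcirc|^2\big)-K+\tfrac14\,H^2+\kappa\Big)H .
\end{equation}

Let $\rho(\Sigma)=\min_\Sigma|x|$. We call a family $\{\Sigma(\lambda):\lambda>\lambda_0\}$ of embedded area-constrained Willmore spheres \emph{admissible} if $\Sigma(\lambda)$ encloses $S_2(0)$, has area $4\pi\lambda^2$, and
\[
\liminf_{\lambda\to\infty}\lambda^{-1}\rho(\Sigma(\lambda))>0,\qquad \lim_{\lambda\to\infty}\int_{\Sigma(\lambda)}|\hcirc|^2\dd\mu=0 .
\]
These are the conditions used in \cite[Theorem 10]{EK}. The family is \emph{centered} if $\lambda^{-1}\rho(\Sigma(\lambda))\to1$. It \emph{foliates the end} if it foliates the complement of a compact set. Its center of mass is the limit of the barycenters,
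\[
C_{ACW}=\lim_{\lambda\to\infty}|\Sigma(\lambda)|^{-1}\int_{\Sigma(\lambda)}x\dd\mu,
\]
if this limit exists.

The first such foliations were constructed by T.~Lamm, J.~Metzger, and F.~Schulze \cite{LMS} for small perturbations $\sigma$ of order $|x|^{-2}$. M.~Eichmair and T.~Koerber have removed the smallness assumption in \cite{acws} and determined the center of the foliation in \cite{EK}.

\begin{thm}[{\cite[Theorems 1 and 2]{EK}}]\label{EK thm}
Suppose that $\sigma=O_4(|x|^{-2})$, that $C$ exists, and that, after translating the chart so that $C=0$,
\[
\sum_{i=1}^3x_i\,\partial_i(|x|^2R)\leq o(|x|^{-3})\qquad\text{and}\qquad R^\odd=o(|x|^{-5}).
\]
Then a centered admissible family foliates the end, and $C_{ACW}=C$.
\end{thm}

The uniqueness of this foliation has since been strengthened by M.~Eichmair, T.~Koerber, J.~Metzger, and F.~Schulze \cite{EKMS}. A.~Pe\~nuela Diaz \cite{PD} has extended the construction and the formula for the center to initial data that are not time-symmetric, allowing also for $\sum x_i\,\partial_i(|x|^2R)\leq\eta\,|x|^{-2}$ with a small constant $\eta$ in the existence result. All of these works assume that $\sigma$ is of order $|x|^{-2}$. As reported in \cite{acws}, P.~Laurain \cite{Laurain} has conjectured that the Regge--Teitelboim conditions suffice for the foliation to exist and to be unique. The counterexamples in \cite{acws,EK} all rely on non-vanishing scalar curvature. They leave open whether, for scalar-flat ends, area-constrained Willmore spheres detect $C$ in the same generality as constant mean curvature spheres do.

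\subsection*{Outline of the results}
Our main result weakens each of the three hypotheses of Theorem \ref{EK thm}.

\begin{thm}\label{main}
Suppose that, for some $p\in[1,3/2]$,
\begin{equation}\label{decay}
\sigma=o_4(|x|^{-p})\qquad\text{and}\qquad\sigma^\odd=O_4(|x|^{p-3}),
\end{equation}
and that $C$ exists. If
\begin{align}
&\limsup_{x\to\infty}\,|x|^2\sum_{i=1}^3x_i\,\partial_i(|x|^2R)<12\,m^2\qquad\text{and}\label{growth}\\
&\lim_{\lambda\to\infty}\lambda^3\int_{S_\lambda(C)}R\,\bar\nu\dd\bar\mu=0,\label{moment}
\end{align}
then a centered admissible family foliates the end, and $C_{ACW}=C$.

Conversely, if $\bar DR=O(|x|^{-5})$ and some admissible family satisfies $C_{ACW}=C$, then \eqref{moment} holds.
\end{thm}

For $p=3/2$, condition \eqref{decay} reads $\sigma=o_4(|x|^{-3/2})$ and involves no parity assumption. For $p=1$, it allows for even perturbations of order $o(|x|^{-1})$. In the setting of Theorem \ref{EK thm}, the condition $\bar DR=O(|x|^{-5})$ is automatic, so that \eqref{moment} is necessary and sufficient.

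\begin{rema}\label{C exists}
Let $\dot R(\sigma)=\bar\dv\,\bar\dv\,\sigma-\bar\Delta\,\bar\tr\,\sigma$ be the linearization of the scalar curvature at $\bar g$. By the divergence theorem, $16\pi m\,(C(\lambda_2)-C(\lambda_1))$ is the integral of $x\,\dot R(\sigma^\odd)$ over $\{\lambda_1<|x|<\lambda_2\}$. Under \eqref{decay}, we have $\dot R(\sigma^\odd)=R^\odd+O(|x|^{p-6})$. Thus $C$ exists if $R=0$ outside a compact set.
\end{rema}

The foliation itself exists without any parity assumption on $\sigma$. The case $\sigma=O_4(|x|^{-2})$, under stronger assumptions on $R$, is treated in \cite{acws}.

\begin{thm}\label{foliation thm}
Suppose that $\sigma=o_4(|x|^{-1})$, $R=O_2(|x|^{-4})$, $\int_{S_\lambda(0)}R\,\bar\nu\dd\bar\mu=o(\lambda^{-2})$, and that \eqref{growth} holds. Then a centered admissible family foliates the end.
\end{thm}

\begin{rema}\label{unique}
In Theorems \ref{main} and \ref{foliation thm}, every centered admissible family agrees with the foliation for large $\lambda$. If the limit superior in \eqref{growth} is non-positive, so does every admissible family. See Proposition \ref{critical}.
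\end{rema}

The constant in \eqref{growth} cannot be improved.

\begin{thm}\label{growth counter}
There is a manifold $(M,g)$ with $\sigma=O_4(|x|^{-2})$ and $C=0$ that satisfies \eqref{moment}, for which the limit superior in \eqref{growth} equals $12\,m^2$, and in which no admissible family has bounded barycenters.
\end{thm}

The next two results show that $o_4$ cannot be replaced by $O_4$ in \eqref{decay} for any $p\in[1,3/2]$, even if the end is scalar-flat.

\begin{thm}\label{center counter}
Let $p\in(1,3/2]$. There is a complete metric on $\RR^3$ with $R\geq0$, $R=0$ on $\{|x|\geq1\}$, $m=2$, and
\[
\sigma=O_k(|x|^{-p}),\qquad \sigma^\odd=O_k(|x|^{p-3})\qquad\text{for all }k
\]
whose end is foliated by an admissible family such that $C$ and $C_{ACW}$ both exist and $C_{ACW}\neq C$.
\end{thm}

\begin{thm}\label{foliation counter}
There is a complete metric on $\RR^3$ with $R\geq0$, $R=0$ on $\{|x|\geq1\}$, $m=2$, $C=0$, and
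\[
\sigma=O_k(|x|^{-1}),\qquad \sigma^\odd=O_k(|x|^{-2})\qquad\text{for all }k
\]
such that no admissible family foliates the end and no admissible family has bounded barycenters.
\end{thm}

The metric in Theorem \ref{foliation counter} satisfies the Regge--Teitelboim conditions. Within the class of admissible families, the existence part of Laurain's conjecture is therefore false even in vacuum. We make no claim about spheres that are far from round or whose inner radius $\rho$ is much smaller than $\lambda$.

Together, these results settle the scalar-flat case for all decay rates. The restriction $q\leq2$ below is natural, since a translation of the chart creates an odd term of order $|x|^{-2}$.

\begin{coro}\label{classification}
Let $1/2<p\leq q\leq2$. The following are equivalent.
\begin{itemize}
\item[$\circ$] Whenever $\sigma=O_4(|x|^{-p})$, $\sigma^\odd=O_4(|x|^{-q})$, and $R=0$ outside a compact set, the center $C$ exists and an admissible family with $C_{ACW}=C$ foliates the end.
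\item[$\circ$] $p+q>3$.
\end{itemize}
\end{coro}

\begin{proof}
If $p+q>3$, then $3-q\in[1,3/2)$ and $3-q<p$. Apply Remark \ref{C exists} and Theorem \ref{main} with $3-q$ in place of $p$. If $p+q\leq3$, then $p'=\max\{p,1\}$ satisfies $p'\leq3/2$ and $3-p'\geq q$. Apply Theorem \ref{center counter} and Remark \ref{unique} if $p'>1$, and Theorem \ref{foliation counter} if $p'=1$.
\end{proof}

\subsection*{Outline of the paper}
After scaling, $m=2$. We use the Lyapunov--Schmidt reduction of \cite{acws}, which is modeled on that of S.~Brendle and M.~Eichmair \cite{BE}. It produces a function $F(a,\lambda)$ whose critical points in $a$ correspond to area-constrained Willmore spheres close to $S_\lambda(a)$. Appendix \ref{LS} contains a version that keeps track of the dependence on the metric, and Appendix \ref{expansions} contains its expansions.

In \cite{EK}, the center is found by expanding the Willmore energy term by term. In Section \ref{positive}, we linearize \eqref{E} at the Schwarzschild metric instead. The linear term reduces to the first moments of the mean curvature and of the scalar curvature. By symmetry, the quadratic term pairs $\sigma^\even$ with $\sigma^\odd$. It displaces the center by $O(\lambda^{3-p-q})$.

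In Section \ref{negative}, we show that this displacement does occur. The proof of Theorem \ref{center counter} exploits that $R$ and $|\hcirc|^2$ enter \eqref{E} only through their sum. For Theorem \ref{foliation counter}, we use a quadrupole field to make the critical point of $F$ bifurcate and an octupole field to force it onto a branch that moves too fast for the spheres to be nested.

\section{Proof of Theorem \ref{main}, Theorem \ref{foliation thm}, and Theorem \ref{growth counter}}\label{positive}

In this section, $m=2$ and $\sigma=o_4(|x|^{-1})$. Fix $\delta\in(0,1/2)$. We use the annulus $\Omega$, the reduced energy $\cF$, the spheres $\Sigma_{a,\lambda}$, and their energies $F(a,\lambda)$ from Appendix \ref{LS}. Estimates hold as $\lambda\to\infty$, uniformly for $|a|\leq(1-\delta)\lambda$. On $\Omega$, the rescaled metric is $\gamma_\lambda=\gamma_S+s$, where
\[
\gamma_S=(1+\lambda^{-1}|y|^{-1})^4\,\bar g,\qquad s(y)=\sigma(\lambda y),\qquad \epsilon:=\|s\|_{C^4(\Omega)}=o(\lambda^{-1}).
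\]
Since $\gamma_S$ is scalar-flat, the function
\[
J(a,\lambda)=\int_{S_\lambda(a)}R\,\bar\nu\dd\bar\mu
\]
satisfies
\begin{equation}\label{J bounds}
|J|+\lambda\,|DJ|+\lambda^2\,|D^2J|=O(\epsilon).
\end{equation}
Recall from \eqref{G1} the function $G_1(\xi)=128\pi|\xi|^2+\frac{384\pi}{5}|\xi|^4+\dots$. All of its coefficients are positive, so $D^2G_1\geq256\pi\operatorname{Id}$.

\begin{lem}\label{gradient}
There holds
\[
D_aF(a,\lambda)=\lambda^{-3}\,(DG_1)(\lambda^{-1}a)-2\,\lambda^{-1}J(a,\lambda)+O(\lambda^{-2}\epsilon+\lambda^{-4}).
\]
The first derivatives of the error term in $a$ and $\lambda$ are $O(\lambda^{-3}\epsilon+\lambda^{-5})$.
\end{lem}

\begin{proof}
We have $\|\gamma_S+ts-\bar g\|_{C^4}=O(\lambda^{-1})$ for $t\in[0,1]$. By \eqref{lipschitz},
\[
D_\xi\cF(z,\gamma_\lambda)=D_\xi\cF(z,\gamma_S)+D_\gamma D_\xi\cF(z,\bar g)\,s+O(\lambda^{-1}\epsilon)
\]
in $C^1$ as functions of $z=(\xi,\theta)$. By Lemma \ref{conformal} and \eqref{G1}, the first term on the right is $\lambda^{-2}\theta^{-3}(DG_1)(\xi/\theta)+O(\lambda^{-3})$ in $C^1$. The scalar curvature of $\gamma_\lambda$ is $\dot R(s)+O(\lambda^{-1}\epsilon)$ in $C^2$. By Lemma \ref{first order}, the second term is therefore $-2\,\theta^{-1}J(\lambda\xi,\lambda\theta)+O(\lambda^{-1}\epsilon)$ in $C^1$. The assertion follows from \eqref{F def}.
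\end{proof}

To locate the center, we need one more order of precision. Let $r_\lambda=1+O(\lambda^{-1})$ be the radius of the centered coordinate sphere with area $4\pi$ with respect to $\gamma_S$. This sphere has mean curvature $H_\lambda=2\sqrt{1-4/\lambda}$. We set
\[
\tilde\lambda=r_\lambda\,\lambda=\lambda+O(1)\qquad\text{and}\qquad\beta_\lambda=r_\lambda^{-3}H_\lambda=2+O(\lambda^{-1}).
\]
Note that $\tilde\lambda$ ranges over all large numbers as $\lambda$ does. The following proposition extends \cite[Corollary 19]{EK}.

\begin{prop}\label{key}
There are uniformly bounded $\RR^3$-valued bilinear maps $\cB_\lambda$ on the symmetric two-tensors of class $C^4(\Omega)$, independent of $g$, such that, uniformly for $a$ in bounded sets,
\[
\lambda^4D_aF(a,\lambda)=256\pi\,\big(a-C(\lambda)\big)-\beta_\lambda\,\lambda^3J(a,\tilde\lambda)+\lambda^3\,\cB_\lambda(s^\even,s^\odd)+O(\lambda\,\epsilon+\lambda^{-1}).
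\]
\end{prop}

\begin{proof}
By Lemma \ref{gradient} and \eqref{J bounds}, the derivative of $\lambda^4D_aF(a,\lambda)+\beta_\lambda\lambda^3J(a,\tilde\lambda)$ in $a$ is $256\pi\operatorname{Id}+O(\lambda\epsilon+\lambda^{-1})$ on bounded sets. We may thus assume that $a=0$. For $\gamma$ close to $\bar g$, with scalar curvature $R_\gamma$, let
\[
V(\gamma)=D_\xi\cF((0,1),\gamma)+r_\lambda^{-1}H_\lambda\int_{S^2}R_\gamma(r_\lambda y)\,y\dd\omega,
\]
where $\mathrm d\omega$ is the standard measure on $S^2$. Then $V(\gamma_\lambda)=\lambda D_aF(0,\lambda)+\beta_\lambda J(0,\tilde\lambda)$.

The map $V$ changes sign when $\gamma$ is pulled back by $y\mapsto-y$. Hence $V(\gamma_S)=0$, and $\cB_\lambda:=D^2V(\bar g)$ vanishes on pairs of tensors of the same parity. By Taylor's theorem and \eqref{lipschitz},
\begin{equation}\label{taylor}
V(\gamma_\lambda)=DV(\gamma_S)\,s+\cB_\lambda(s^\even,s^\odd)+O(\lambda^{-1}\epsilon^2).
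\end{equation}

We now compute $DV(\gamma_S)\,s$. We have $D_\xi\cF=\partial_\xi\cL$ with $\cL$ as in \eqref{lagrangian}. At $\xi=0$ and $\gamma=\gamma_S$, the surface is $S_{r_\lambda}(0)$, and $E=0$. The derivative of $\partial_\xi\cL$ in $(u,\kappa)$ at this point is an $O(3)$-equivariant linear map $X\times\RR\to\RR^3$. It vanishes by Schur's lemma, because $X$ contains no first spherical harmonics. So only the variation of the metric contributes, with the surface and $\kappa$ held fixed. We denote this variation by a prime. Since $\gamma_S(e_\ell,\nu)=r_\lambda^{-1}y_\ell$ at $r_\lambda y$, we obtain from \eqref{translation} that
\[
D_\gamma D_\xi\cF((0,1),\gamma_S)\,s=-2\,r_\lambda^{-1}\int_{S^2}E'\,y\dd\omega .
\]
By \eqref{E},
\[
E'=\Delta H'+\big(\tfrac12R'-K'+\tfrac12H_\lambda H'\big)H_\lambda .
\]
If $k$ is the variation of the induced metric, which is the unit round metric, then $2K'=\dv\dv k-\Delta\tr k-\tr k$. As $\nabla^2y_\ell=-y_\ell\,g_{S^2}$, it follows that $\int K'y\dd\omega=0$. This is the linearized form of the Kazdan--Warner identity \cite{KW}. Using $\Delta y=-2y$ and $\frac12H_\lambda^2-2=-8\lambda^{-1}$, we find
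\[
\int_{S^2}E'\,y\dd\omega=-8\,\lambda^{-1}\int_{S^2}H'\,y\dd\omega+\frac12H_\lambda\int_{S^2}R'\,y\dd\omega .
\]
The last term cancels with the variation of the second term of $V$. Thus
\begin{equation}\label{DV}
DV(\gamma_S)\,s=16\,r_\lambda^{-1}\lambda^{-1}\int_{S^2}H'\,y\dd\omega .
\end{equation}

Finally, we express this integral by the flux \eqref{flux}, as is done for constant mean curvature spheres in \cite{CW,Huang}. Up to an error $O(\lambda^{-1}\epsilon)$, the function $H'$ equals the variation $\dot H$ of the mean curvature of $S^2$ at $\bar g$ in direction $s$, which is given by
\[
2\dot H=(d\,\bar\tr\,s-\bar\dv\,s)(\bar\nu)-\dv_{S^2}\big(s(\bar\nu,\cdot)|_{TS^2}\big)-\tr_{S^2}s .
\]
Multiply by $y_\ell$, integrate by parts, and use $\nabla y_\ell=e_\ell-y_\ell\,\bar\nu$. This gives $\int\dot H\,y\dd\omega=-16\pi\lambda^{-2}C(\lambda)$. By \eqref{DV},
\[
DV(\gamma_S)\,s=-256\pi\,\lambda^{-3}C(\lambda)+O(\lambda^{-2}\epsilon).
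\]
Inserting this into \eqref{taylor} completes the proof.
\end{proof}

The concavity used in the next proof is due to \cite[Lemma 20]{EK}. We include a different argument for it.

\begin{lem}\label{convex}
If \eqref{growth} holds, there are $\delta_0,c_0>0$ such that $\lambda^4D^2_aF\geq c_0\operatorname{Id}$ for $|a|\leq\delta_0\lambda$ and large $\lambda$. If the limit superior in \eqref{growth} is non-positive, this holds for $|a|\leq(1-\delta)\lambda$.
\end{lem}

\begin{proof}
Choose $c\in(0,24)$ such that $2c$ exceeds the limit superior in \eqref{growth}, and let $f=R+c\,|x|^{-4}$. Outside some ball $B_{r_0}(0)$, the function $|x|^2f$ is non-increasing along rays. It tends to $0$ and is therefore non-negative there. For large $\lambda$,
\[
\int_{B_\lambda(a)\setminus B_{r_0}(0)}f\dd\bar v=\int_{S^2}\int_{r_0}^{t(a,y)}r^2f(ry)\dd r\dd\omega,\qquad t(a,y)=a\cdot y+\sqrt{\lambda^2-|a|^2+(a\cdot y)^2}.
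\]
The inner integral is a concave and non-decreasing function of $t$, and $t$ is concave in $a$. So the left side is concave in $a$, that is, $D_a\int_{S_\lambda(a)}f\,\bar\nu\dd\bar\mu\leq0$. Let
\begin{equation}\label{T}
\mathsf T(\xi)=D_\xi\int_{S_1(\xi)}|y|^{-4}\,\bar\nu\dd\bar\mu,\qquad\text{so that}\qquad \mathsf T(0)=-\frac{16\pi}{3}\operatorname{Id}.
\end{equation}
With $\xi=\lambda^{-1}a$, Lemma \ref{gradient} now gives
\[
\lambda^4D_a^2F\geq D^2G_1(\xi)+2c\,\mathsf T(\xi)-o(1).
\]
At $\xi=0$, the sum of the first two terms is $(256\pi-\frac{32\pi}{3}c)\operatorname{Id}>0$. This proves the first claim. For the second, we may take $c$ arbitrarily small.
\end{proof}

\begin{prop}\label{critical}
Suppose that \eqref{growth} holds and that $J(0,\lambda)=o(\lambda^{-2})$. For large $\lambda$, the function $F(\cdot,\lambda)$ has a unique critical point $a(\lambda)$ with $|a(\lambda)|\leq\delta_0\lambda$, and
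\begin{equation}\label{distance}
c_0\,|a(\lambda)-b|\leq\lambda^4\,|D_aF(b,\lambda)|\qquad\text{whenever }|b|\leq\delta_0\lambda .
\end{equation}
The spheres $\Sigma_{a(\lambda),\lambda}$ form a centered admissible family that is unique in the sense of Remark \ref{unique}. It foliates the end if
\begin{equation}\label{criterion}
(\partial_\lambda J)(a(\lambda),\lambda)=o(\lambda^{-3}).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{gradient}, $\lambda^4D_aF(0,\lambda)=o(\lambda)$. Lemma \ref{convex} shows that $a\cdot D_aF>0$ when $|a|=\delta_0\lambda$. This gives the existence and uniqueness of $a(\lambda)$, the estimate \eqref{distance}, and $a(\lambda)=o(\lambda)$. The claims on admissibility and uniqueness follow from Proposition \ref{reduction}, Lemma \ref{admissible}, and Lemma \ref{convex}.

Since $D_aF(a(\lambda),\lambda)=0$, Lemma \ref{gradient} gives $J(a(\lambda),\lambda)=o(\lambda^{-2})$. If \eqref{criterion} holds, the same lemma gives $(\partial_\lambda D_aF)(a(\lambda),\lambda)=o(\lambda^{-4})$. By the implicit function theorem and Lemma \ref{convex}, $a'(\lambda)=o(1)$. The sphere $\Sigma_{a,\lambda}$ is parametrized by $y\mapsto a+(\lambda+u_{a,\lambda}(y))\,y$, where $D_{(a,\lambda)}u_{a,\lambda}=O(\lambda^{-1})$ by Proposition \ref{reduction}. Thus $\Sigma_{a(\lambda),\lambda}$ moves with normal speed $1+o(1)$. These spheres are star-shaped about the origin and tend to infinity, so they foliate the end.
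\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{decay}, $\cB_\lambda(s^\even,s^\odd)=o(\lambda^{-3})$. Proposition \ref{key} becomes
\begin{equation}\label{key2}
\lambda^4D_aF(a,\lambda)=256\pi\,(a-C)-\beta_\lambda\,\lambda^3J(a,\tilde\lambda)+o(1)
\end{equation}
for $a$ in bounded sets.

Assume \eqref{growth} and \eqref{moment}. By \eqref{J bounds}, $J(0,\lambda)=J(C,\lambda)+O(\lambda^{-1}\epsilon)=o(\lambda^{-2})$, so Proposition \ref{critical} applies. From \eqref{distance} with $b=C$ and \eqref{key2}, we obtain $a(\lambda)\to C$. By \eqref{barycenter}, $C_{ACW}=C$. Moreover, $D^2J=o(\lambda^{-3})$ by \eqref{J bounds}, and therefore
\[
(\partial_\lambda J)(a(\lambda),\lambda)=J(C,\lambda+1)-J(C,\lambda)+o(\lambda^{-3})=o(\lambda^{-3}).
\]
This is \eqref{criterion}.

Conversely, suppose that an admissible family satisfies $C_{ACW}=C$. By Lemma \ref{admissible}, it consists of spheres $\Sigma_{a(\lambda),\lambda}$ with $D_aF(a(\lambda),\lambda)=0$ and $a(\lambda)\to C$. By \eqref{key2}, $\lambda^3J(a(\lambda),\tilde\lambda)\to0$. If $\bar DR=O(|x|^{-5})$, then $D_aJ=O(\lambda^{-3})$, and \eqref{moment} follows.
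\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation thm}]
It remains to check \eqref{criterion}. Since $R=O_2(|x|^{-4})$, we have $|D^2J|\leq c\,\lambda^{-4}$. For every $\eta\in(0,1)$, Taylor's theorem gives
\[
|(\partial_\lambda J)(0,\lambda)|\leq(\eta\lambda)^{-1}\,|J(0,\lambda+\eta\lambda)-J(0,\lambda)|+c\,\eta\,\lambda^{-3}=(c\,\eta+o(1))\,\lambda^{-3}.
\]
So $(\partial_\lambda J)(0,\lambda)=o(\lambda^{-3})$. As $a(\lambda)=o(\lambda)$, \eqref{criterion} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth counter}]
Let $g$ be a metric on $\RR^3$ that equals $U^4\bar g$ on $\{|x|\geq1\}$, where
\[
U=1+|x|^{-1}+\tfrac32\,|x|^{-2}+x_3\,|x|^{-9/2}.
\]
Then $\sigma=O_4(|x|^{-2})$ and $\sigma^\odd=O_4(|x|^{-7/2})$, so $C(\lambda)=O(\lambda^{-3/2})$. From $R=-8\,U^{-5}\bar\Delta U$, we find
\[
R=-24\,|x|^{-4}+O_2(|x|^{-5}),\qquad R^\odd=-54\,x_3\,|x|^{-13/2}+O(|x|^{-13/2}).
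\]
The limit superior in \eqref{growth} is $48=12\,m^2$. Using \eqref{T}, we obtain
\[
\lambda^3J(a,\lambda)=128\pi\,a-72\pi\,\lambda^{-1/2}e_3+O(\lambda^{-1})
\]
for $a$ in bounded sets. In particular, \eqref{moment} holds. By Proposition \ref{key},
\[
\lambda^4D_aF(a,\lambda)=144\pi\,\lambda^{-1/2}e_3+O(\lambda^{-1}).
\]
Hence no bounded set contains a critical point of $F(\cdot,\lambda)$ for large $\lambda$. The assertion follows from Lemma \ref{admissible}.
\end{proof}

\section{Proof of Theorem \ref{center counter} and Theorem \ref{foliation counter}}\label{negative}

Both examples are conformal deformations of explicit metrics. In this section, estimates written with $O_k$ hold for every $k$.

\begin{lem}\label{completion}
For large $\Lambda$, let $\hat g=\hat g_\Lambda$ be a metric on $\RR^3$ with scalar curvature $\hat R$ that equals $\bar g$ on $B_\Lambda(0)$. Suppose that, on all of $\RR^3$ and with constants independent of $\Lambda$,
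\[
\hat g-\bar g=O_k(|x|^{-1}),\quad\hat g^\odd=O_k(|x|^{-3/2}),\quad\hat R=O_k(|x|^{-4}),\quad\hat R^\odd=O_k(|x|^{-9/2}).
\]
If $\Lambda$ is sufficiently large, there is a complete metric $g$ on $\RR^3$ with $R\geq0$ such that, on $\{|x|\geq1\}$, we have $R=0$ and
\[
g=(1+|x|^{-1}+w)^4\,\hat g,\qquad w=O_k(|x|^{-7/4}),\qquad w^\odd=O_k(|x|^{-9/4}).
\]
If $\hat g$ is invariant under rotations about the $x_3$-axis, then so is $g$.
\end{lem}

\begin{proof}
Let $C^{k,\alpha}_{-\tau}$ be the weighted H\"older space of functions on $\{|x|\geq1/4\}$ that decay at rate $\tau$. Let $Z$ be the Banach space of functions $f$ with $f^\even\in C^{0,\alpha}_{-15/4}$ and $f^\odd\in C^{0,\alpha}_{-17/4}$. Given $f\in Z$, extend it to $\RR^3$ by radial reflection and a cut-off, take the Newtonian potential, and subtract its monopole and dipole terms at infinity. By the standard estimates for the Newtonian potential, this defines a right inverse $N$ of $\bar\Delta$ that commutes with $O(3)$ and such that $(Nf)^\even\in C^{2,\alpha}_{-7/4}$ and $(Nf)^\odd\in C^{2,\alpha}_{-9/4}$ are bounded in terms of $\|f\|_Z$.

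Let $L=\bar\Delta-\Delta_{\hat g}+\hat R/8$ and $U=1+|x|^{-1}+Nf$. If $U>0$, the metric $U^4\hat g$ is scalar-flat if and only if
\[
f=L(1+|x|^{-1})+LNf .
\]
The function $L(1+|x|^{-1})$ is $O_k(|x|^{-4})$, its odd part is $O_k(|x|^{-9/2})$, and $LN$ is bounded from $Z$ to $C^{0,\alpha}_{-19/4}$. The coefficients of $L$ vanish on $B_\Lambda(0)$. Hence $\|L(1+|x|^{-1})\|_Z=O(\Lambda^{-1/4})$ and $\|LN\|_{Z\to Z}=O(\Lambda^{-1/2})$. For large $\Lambda$, there is a unique solution $f$. It is small and inherits the rotational symmetry of $\hat g$. Let $w=Nf$. Schauder estimates give $w=O_k(|x|^{-7/4})$ on $\{|x|\geq1\}$. Then $\bar\Delta w^\odd=O_k(|x|^{-9/2})$, and they also give $w^\odd=O_k(|x|^{-9/4})$.

Choose a smooth, concave, non-decreasing function $\Phi$ with $\Phi(t)=t$ for $t\leq5/2$ that is constant for $t\geq7/2$. As $w$ is small, $0<U<5/2$ for $|x|\geq1$ and $U>7/2$ for $1/4\leq|x|\leq1/3$. Thus $g=\Phi(U)^4\hat g$ extends smoothly to $\RR^3$. On $B_1(0)$, we have $\hat g=\bar g$ and $\bar\Delta\Phi(U)\leq0$, so $R\geq0$.
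\end{proof}

The metric from Lemma \ref{completion} has mass $m=2$ and satisfies
\begin{equation}\label{compare}
g-(1+|x|^{-1})^4\hat g=O_k(|x|^{-7/4}),\qquad\big(g-(1+|x|^{-1})^4\hat g\big)^\odd=O_k(|x|^{-9/4}).
\end{equation}
In particular, $\sigma^\odd=\hat g^\odd+O_k(|x|^{-9/4})$. So the integrals in \eqref{flux} for $g$, for $(1+|x|^{-1})^4\hat g$, and for $\hat g$ agree up to $O(\lambda^{-1/4})$.

\begin{proof}[Proof of Theorem \ref{center counter}]
Let $\chi\in C^\infty(\RR)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Let $\psi\in C_c^\infty(0,\pi)$ be non-zero with $\psi(\pi-\vartheta)=\psi(\vartheta)$. In spherical coordinates, define
\[
\hat g=\mathrm dr^2+r^2\big(\mathrm d\vartheta^2+\sin^2\vartheta\,(\mathrm d\varphi+f\dd\vartheta)^2\big),\qquad f=\chi(r/\Lambda)\,\psi(\vartheta)\,\big(r^{-p}\cos\vartheta+r^{p-3}\big).
\]
This metric is quasi-spherical in the sense of R.~Bartnik \cite{Bartnik}. Indeed, the substitution $\varphi\mapsto\varphi+\int f\dd\vartheta$ shows that $S_r(0)$ is a round sphere of radius $r$. Its mean curvature is $2/r$, and $|\hcirc|^2=\frac12\sin^2\vartheta\,(\partial_rf)^2$. From $\hat R=2K-2\,\partial_rH-\frac32H^2-|\hcirc|^2$, we obtain
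\begin{equation}\label{twist}
\hat R=-|\hcirc|^2=-\tfrac12\sin^2\vartheta\,(\partial_rf)^2 .
\end{equation}
The antipodal map reverses the signs of $\mathrm d\vartheta$ and $\cos\vartheta$ and preserves $\mathrm d\varphi$. Hence $\hat g-\bar g=O_k(r^{-p})$ and $\hat g^\odd=O_k(r^{p-3})$. Moreover, $\hat R=O_k(r^{-2-2p})$ and $\hat R^\odd=O_k(r^{-5})$, with
\begin{equation}\label{twist odd}
\hat R^\odd=-p\,(3-p)\,r^{-5}\,\psi^2\sin^2\vartheta\,\cos\vartheta\qquad\text{for }r\geq2\Lambda .
\end{equation}
Let $g$ be the metric from Lemma \ref{completion}. By \eqref{compare}, it has the stated decay. Since $(\hat g-\bar g)(x,\cdot)=0$, the integrand of \eqref{flux} for $\hat g-\bar g$ is $-x_\ell\,\partial_r(f^2\sin^2\vartheta)$. The odd part of $f^2$ is $O_1(r^{-3})$. It follows that $C=0$.

We compare $g$ with $g_0=(1+r^{-1})^4\hat g$. The function $1+r^{-1}$ is harmonic for $\hat g$, so $g_0$ has scalar curvature $R_0=(1+r^{-1})^{-4}\hat R$. By \eqref{twist}, $R_0+|\hcirc|^2=0$ on $S_r(0)$ with respect to $g_0$, while $H$ and $K$ are constant. By \eqref{E}, every $S_r(0)$ is an area-constrained Willmore sphere for $g_0$. Consequently, the function $F$ of $g_0$ satisfies $D_aF(0,\lambda)=0$. By \eqref{twist odd},
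\[
\lim_{\lambda\to\infty}\lambda^3\int_{S_\lambda(0)}R_0\,\bar\nu\dd\bar\mu=-c_1\,e_3,\qquad c_1=p\,(3-p)\int_{S^2}\psi^2\sin^2\vartheta\,\cos^2\vartheta\dd\omega>0 .
\]
As $p>1$, Proposition \ref{key} applies to both $g_0$ and $g$. Let $s_0$ and $s$ be their rescaled perturbations. For $g_0$ and $a=0$, we obtain
\[
\lambda^3\,\cB_\lambda(s_0^\even,s_0^\odd)=-2\,c_1\,e_3+o(1).
\]
By \eqref{compare},
\[
\cB_\lambda(s^\even,s^\odd)-\cB_\lambda(s_0^\even,s_0^\odd)=O(\lambda^{-7/4}\lambda^{p-3})+O(\lambda^{-p}\lambda^{-9/4})=o(\lambda^{-3}).
\]
Since $g$ is scalar-flat at infinity, its function $F$ therefore satisfies
\[
\lambda^4D_aF(a,\lambda)=256\pi\,a-2\,c_1\,e_3+o(1)
\]
for $a$ in bounded sets. The foliation exists by Theorem \ref{foliation thm}. By \eqref{distance} and \eqref{barycenter},
\[
C_{ACW}=\frac{c_1}{128\pi}\,e_3\neq0=C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation counter}]
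\emph{The metric.} Consider the harmonic polynomials
\[
P_2=\tfrac52\,(x_1^2+x_2^2-2x_3^2),\qquad P_3=\tfrac52\,x_3\,(x_1^2+x_2^2)-\tfrac53\,x_3^3,
\]
and note that $\partial_3P_3=P_2$. Let $\lambda_i=100^i\,i!\,\Lambda$ for $i\geq1$. Choose smooth functions $\zeta_i(r)$ that equal $1$ on $[\lambda_i/i,10\lambda_i]$, are supported in the pairwise disjoint intervals $[\lambda_i/(2i),20\lambda_i]$, and satisfy $|\zeta_i^{(j)}|\leq c_j\,r^{-j}$. For $n=2,3$, let $\mu=n(n+1)$, $Y=P_n|_{S^2}$, and
\[
\chi_n(r)=\sum_{i}\zeta_i(r)\,\lambda_i^{1-2n}\,r^n,\qquad\psi_n=\frac{16}{\mu(\mu-2)}\,\big(r^2\chi_n''+2r\chi_n'-\mu\,\chi_n\big).
\]
With $\mathring\nabla^2Y$ the traceless Hessian of $Y$ on $S^2$, define
\[
k_n=4\,\chi_n\,Y\,\bar g+\psi_n\,r^2\,\mathring\nabla^2Y\qquad\text{and}\qquad\hat g=\bar g+k_2+k_3 .
\]
Then $k_2=O_k(r^{-1})$ is even and $k_3=O_k(r^{-2})$ is odd. We have $\dot R(4\chi_nY\bar g)=-8\,\bar\Delta(\chi_nY)$. The second part of $k_n$ is tangential and traceless, so it contributes $r^{-2}\psi_n\dv\dv\mathring\nabla^2Y=\frac12\mu(\mu-2)\,r^{-2}\psi_nY$. Thus $\dot R(k_n)=0$. It follows that $\hat R=O_k(r^{-4})$ and $\hat R^\odd=O_k(r^{-5})$, and that the integral in \eqref{flux} vanishes for $\hat g$. The metric $g$ from Lemma \ref{completion} is invariant under rotations about the $x_3$-axis, has the stated decay, and satisfies $C=0$.

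\emph{The reduced energy.} Fix $\delta\in(0,1/2)$. Where $\lambda_i/i\leq r\leq10\lambda_i$, we have $\psi_n=0$ and $\hat g=(1+4\lambda_i^{-3}P_2+4\lambda_i^{-5}P_3)\,\bar g$. For large $i$, the rescaled metric on $\Omega$ is therefore
\[
\gamma_{\lambda_i}=(1+\lambda_i^{-1}v_i)^4\,\bar g,\qquad v_i=|y|^{-1}+P_2+\lambda_i^{-1}P_3+w_i,
\]
where $w_i=O(\lambda_i^{-3/4})$ and $w_i^\odd=O(\lambda_i^{-5/4})$ in $C^8(\Omega)$. Since $R=0$, the function $v_i$ is harmonic. For $|\xi|\leq1-\delta$ and $\theta\in[1/2,2]$, let
\[
\Gamma_i(\xi,\theta)=(\theta\lambda_i)^2\,F(\theta\lambda_i\xi,\theta\lambda_i).
\]
We apply Lemma \ref{conformal}. By scaling,
\[
\theta^2\,Q\big((\theta\xi,\theta),|y|^{-1}+P_2+\lambda_i^{-1}P_3\big)=Q\big((\xi,1),|y|^{-1}+\theta^3P_2+\lambda_i^{-1}\theta^4P_3\big).
\]
By \eqref{Q poly}, $D_\xi\Gamma_i$ converges in $C^1$ to $D_\xi\Gamma$, where
\[
\Gamma(\xi,\theta)=G_1(\xi)+64\pi\,\theta^3\,(\xi_1^2+\xi_2^2-2\,\xi_3^2).
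\]
At $\xi=0$, both $D_\xi Q$ and $D_\xi\mathcal R$ vanish if $v$ is even. So $D_\xi Q$ is bilinear in $(v_i^\even,v_i^\odd)$ there, and $D_\xi\mathcal R=O(\lambda_i^{-1})$. Using \eqref{Q poly} and $\partial_3P_3=P_2$, we obtain
\begin{equation}\label{unfold}
\partial_3\Gamma_i(0,\theta)=-\tfrac{64}{3}\,\theta^7\,\|P_2\|^2_{L^2(S^2)}\,\lambda_i^{-1}+O(\lambda_i^{-5/4})<0 .
\end{equation}
For large $i$, the function $\Gamma_i$ is strictly convex in $(\xi_1,\xi_2)$ and invariant under rotations about the $\xi_3$-axis. Its critical points thus lie on this axis. They are the zeros of $\phi_i(t,\theta)=\partial_3\Gamma_i(te_3,\theta)$. These functions converge in $C^1$ to
\[
\phi(t,\theta)=256\pi\,t\,\big(1-\theta^3+\tfrac65\,t^2+\dots\big),
\]
where the omitted terms are higher even powers of $t$ with positive coefficients.

\emph{Conclusion.} Let $\{\Sigma(\lambda)\}$ be admissible, and take $\delta$ from Lemma \ref{admissible}. For large $i$, we have $\Sigma(\theta\lambda_i)=\Sigma_{a,\theta\lambda_i}$ with $a=\theta\lambda_i\,t_i(\theta)\,e_3$ and $\phi_i(t_i(\theta),\theta)=0$. The only zero of $\phi(\cdot,1)$ is $0$, so $t_i(1)\to0$. Since $\partial_t\phi(0,1)=0$, we have $0=\phi_i(0,1)+o(1)\,t_i(1)$. By \eqref{unfold}, $\lambda_i\,|t_i(1)|\to\infty$. By Lemma \ref{admissible}, the barycenters are unbounded.

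Now suppose that the family foliates the end. Then the leaves, and hence $t_i(\theta)$, depend continuously on $\theta$. By \eqref{unfold}, $t_i(\theta)$ never vanishes. As $\phi_i(\cdot,1/2)$ is increasing, \eqref{unfold} also gives $t_i(1/2)>0$. Thus $t_i(\theta)>0$ for all $\theta$.

Fix $\theta>1$ close to $1$. Since $\partial_t\phi(0,\theta)<0$, \eqref{unfold} shows that there is $t_0>0$ with $\phi_i(\cdot,\theta)<0$ on $[0,t_0]$ for all large $i$. Consequently, $t_i(\theta)$ converges to the unique positive zero $t(\theta)$ of $\phi(\cdot,\theta)$. The nested spheres $\lambda_i^{-1}\Sigma(\lambda_i)$ and $\lambda_i^{-1}\Sigma(\theta\lambda_i)$ converge to $S_1(0)$ and $S_\theta(\theta\,t(\theta)\,e_3)$, respectively. Hence
\[
\theta\,t(\theta)\leq\theta-1 .
\]
But $t(\theta)^2=(\frac52+o(1))(\theta-1)$ as $\theta\searrow1$. This is a contradiction.
\end{proof}

\appendix

\section{Lyapunov--Schmidt reduction}\label{LS}

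The construction below is that of \cite[\S2]{acws}. We use the weak form of the equation so that the reduced energy is of class $C^3$ on $C^4$-metrics.

Let $\delta\in(0,1/2)$ and
\[
\Omega=\{y\in\RR^3:\delta/4\leq|y|\leq5\},\qquad\mathcal K=\{z=(\xi,\theta):1/2\leq\theta\leq2,\ |\xi|\leq(1-\delta)\,\theta\}.
\]
Let $X$ be the space of functions in $W^{2,4}(S^2)$ that are $L^2$-orthogonal to the first spherical harmonics. Given $z\in\mathcal K$, a small $u\in X$, a number $\kappa$, and a metric $\gamma$ on $\Omega$, let $\Sigma$ be the image of $\Psi(y)=\xi+(\theta+u(y))\,y$ and
\begin{equation}\label{lagrangian}
\cL(z,\gamma,u,\kappa)=\int_\Sigma H^2\dd\mu-2\,\kappa\,\big(|\Sigma|-4\pi\theta^2\big),
\end{equation}
computed with respect to $\gamma$. If $\Sigma$ is smooth, the first variation of $\cL$ for a normal speed $f$ is $-2\int_\Sigma Ef\dd\mu$. In particular,
\begin{equation}\label{translation}
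\partial_{\xi_\ell}\cL=-2\int_\Sigma E\,\gamma(e_\ell,\nu)\dd\mu .
\end{equation}

\begin{prop}\label{reduction}
For $z\in\mathcal K$ and $\gamma$ close to $\bar g$ in $C^4(\Omega)$, the function $\cL(z,\gamma,\cdot,\cdot)$ has a unique critical point $(u,\kappa)$ close to $0$ in $X\times\RR$. It is a $C^2$-function of $(z,\gamma)$ that vanishes for $\gamma=\bar g$. The corresponding surface $\Sigma(z,\gamma)$ has area $4\pi\theta^2$. Let $\cF(z,\gamma)$ be the critical value.
\begin{itemize}
\item[(i)] $\cF$ is of class $C^3$, $D\cF=\partial_{(z,\gamma)}\cL$, and
\begin{equation}\label{lipschitz}
\|D^3\cF(z,\gamma)-D^3\cF(z,\bar g)\|\leq c\,\|\gamma-\bar g\|_{C^4}.
\end{equation}
For $k\geq3$, $\cF$ is of class $C^k$ on a neighborhood of $\mathcal K\times\{\bar g\}$ with respect to the $C^{k+1}$-norm.
\item[(ii)] If $\gamma$ is smooth, then $\Sigma(z,\gamma)$ is smooth and depends smoothly on $z$. It is an area-constrained Willmore sphere if and only if $D_\xi\cF(z,\gamma)=0$.
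\item[(iii)] An area-constrained Willmore sphere of area $4\pi\theta^2$ that is sufficiently close in $C^2$ to a sphere $S_\theta(\xi_0)$ with $|\xi_0|\leq(1-2\delta)\,\theta$ equals $\Sigma((\xi,\theta),\gamma)$ for a unique $\xi$ near $\xi_0$.
\end{itemize}
\end{prop}

\begin{proof}
The integrand of $\cL$ is a quadratic polynomial in $\nabla^2u$ whose coefficients are smooth functions of $y$, $z$, $\kappa$, $u$, $\nabla u$, $\gamma\circ\Psi$, and $(\partial\gamma)\circ\Psi$. Composition is of class $C^j$ as a map $C^j\times C^0\to C^0$, and $W^{2,4}\subset C^1$. So $\cL$ is of class $C^3$. The derivative $\partial_u\cL$ has the form
\[
f\mapsto\int_{S^2}\big(L_0\,f+L_1\cdot\nabla f+L_2\cdot\nabla^2f\big)\dd\omega
\]
with $L_0,L_1\in L^2$ and $L_2\in L^4$, and it involves two derivatives of $\gamma$. Since $W^{2,4/3}\subset W^{1,4}$, it is a $C^2$-map with values in $W^{-2,4}$.

For $\gamma=\bar g$, the point $(u,\kappa)=0$ is critical, and the quadratic part of $\cL$ is
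\[
\theta^{-2}\int_{S^2}u\,\Delta(\Delta+2)u\dd\omega-4\,\theta\,\kappa\int_{S^2}u\dd\omega .
\]
The operator $\Delta(\Delta+2):W^{2,4}\to W^{-2,4}$ is Fredholm, with kernel and cokernel spanned by the spherical harmonics of degree at most one. The implicit function theorem therefore applies, uniformly on the compact set $\mathcal K$. As $D\cF=\partial_{(z,\gamma)}\cL$ at the critical point, $\cF$ is of class $C^3$. The same argument applies for $k>3$.

Differentiating the equation for the critical point shows that
\[
D^3\cF(v,v,v)=D^3\cL(\hat v,\hat v,\hat v),\qquad\hat v=(v,Du\,v,D\kappa\,v).
\]
Here, $u$, $\kappa$, and $\hat v$ are Lipschitz in $\gamma$. Each term of $D^3\cL$ contains at most four derivatives of $\gamma$ and at most three derivatives of a variation of $\gamma$. The terms that contain $\partial^4\gamma$ are $O(\|\gamma-\bar g\|_{C^4})$. All other terms are Lipschitz in $(\gamma,u,\kappa)$. This proves \eqref{lipschitz}.

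The function $u$ is a weak solution of a quasilinear elliptic equation of fourth order whose right side is a first spherical harmonic. By elliptic regularity, $u$ is smooth, and smooth in $z$, if $\gamma$ is smooth. The normal speeds obtained by varying $u$ in $X$ and $\xi$ in $\RR^3$ together span all smooth functions. This gives (ii).

In (iii), the inverse function theorem yields a unique $\xi$ near $\xi_0$ for which the surface is the graph of some $u\in X$. Testing the weak equation with a constant shows that its Lagrange parameter is small. The claim follows from the uniqueness of the critical point.
\end{proof}

By uniqueness, the construction commutes with orthogonal maps and with scaling. Suppose now that $g-\bar g=O_4(|x|^{-1})$, and let $\gamma_\lambda(y)=g(\lambda y)$ componentwise. For large $\lambda$ and $|a|\leq(1-\delta)\lambda$, we let $\Sigma_{a,\lambda}=\lambda\,\Sigma((\lambda^{-1}a,1),\gamma_\lambda)$ and $F(a,\lambda)=\int_{\Sigma_{a,\lambda}}H^2\dd\mu$. Then
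\begin{equation}\label{F def}
F(\lambda\xi,\lambda\theta)=\cF((\xi,\theta),\gamma_\lambda).
\end{equation}

\begin{lem}\label{admissible}
Let $\{\Sigma(\lambda)\}$ be admissible. There is $\delta>0$ such that, for large $\lambda$, $\Sigma(\lambda)=\Sigma_{a(\lambda),\lambda}$ with $|a(\lambda)|\leq(1-\delta)\lambda$ and $D_aF(a(\lambda),\lambda)=0$. The family is centered if and only if $a(\lambda)=o(\lambda)$. Moreover, the barycenter of $\Sigma_{a,\lambda}$ is $a+O(1)$. If $\sigma=o_4(|x|^{-1})$, it is
\begin{equation}\label{barycenter}
a+O(\lambda^{-1}|a|)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Consider $\lambda^{-1}\Sigma(\lambda)$ in the metric $\gamma_\lambda$. These spheres have area $4\pi$ and avoid a fixed ball $B_{2\delta}(0)$, which they enclose. By \eqref{gauss bonnet}, $\int|h|^2\dd\mu$ is bounded, where $h$ is the second fundamental form. By \cite[Lemma 1.1]{Simon}, the diameter of a closed connected surface in $\RR^3$ is at most $c\,(|\Sigma|\int\bar H^2\dd\bar\mu)^{1/2}$. So the spheres stay in a bounded set. Under dilations, $\int H^2\dd\mu$ varies at rate $O(\lambda^{-1})$ and the area at rate $8\pi+o(1)$. Hence $\kappa\to0$.

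We claim that $\max|h|$ is bounded. If not, rescale a sequence about points of maximal curvature so that $\max|h|=1$. The equation $E=0$ then gives $\Delta H=O(1)$, and thus local $C^{3,\alpha}$-bounds. A subsequence converges to a complete surface in $\RR^3$ with $\hcirc=0$ and $|h|=1$ at some point, that is, to a round sphere. Then the areas before rescaling tend to $0$, which is impossible.

The same compactness argument without rescaling shows that every sequence of the spheres subconverges in $C^2$ to some $S_1(\xi)$ with $|\xi|\leq1-2\delta$. Proposition \ref{reduction} gives the first two claims.

Let $b(\xi,\gamma)$ be the barycenter of $\Sigma((\xi,1),\gamma)$. The $C^2$-map $b(\xi,\gamma)-\xi$ vanishes if $\gamma=\bar g$, so it is $O(\lambda^{-1})$ for $\gamma=\gamma_\lambda$, and so is its derivative in $\xi$. By symmetry, it also vanishes at $(0,\gamma_S)$. Thus $b(\xi,\gamma_\lambda)-\xi=O(\lambda^{-1}|\xi|)+O(\|\gamma_\lambda-\gamma_S\|_{C^4})$. Multiplying by $\lambda$ gives the remaining claims.
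\end{proof}

\section{Some geometric expansions}\label{expansions}

By the Gauss equation and the Gauss--Bonnet theorem, every sphere satisfies
\begin{equation}\label{gauss bonnet}
\int_\Sigma H^2\dd\mu=16\pi+2\int_\Sigma|\hcirc|^2\dd\mu+4\int_\Sigma\big(\Ric(\nu,\nu)-\tfrac12R\big)\dd\mu .
\end{equation}
The first lemma is a linearized form of the Pohozaev identity as used in \cite{LMS,acws}.

\begin{lem}\label{first order}
There holds
\[
D_\xi D_\gamma\cF(z,\bar g)\,s=-\frac2\theta\int_{S_\theta(\xi)}\dot R(s)\,\bar\nu\dd\bar\mu .
\]
\end{lem}

\begin{proof}
Extend $s$ to $\RR^3$. The linearized Einstein tensor $\dot{\mathcal G}$ is divergence-free with trace $-\frac12\dot R(s)$. By \eqref{gauss bonnet} and the divergence theorem,
\[
D_\gamma\cF(z,\bar g)\,s=\frac4\theta\int_{S_\theta(\xi)}\dot{\mathcal G}(y-\xi,\bar\nu)\dd\bar\mu=-\frac2\theta\int_{B_\theta(\xi)}\dot R(s)\dd\bar v .
\]
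Now differentiate in $\xi$.
\end{proof}

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S^2)$.

\begin{lem}\label{conformal}
Let $v$ range over a bounded set of harmonic functions in $C^8(\Omega)$. For small $t$,
\[
\cF(z,(1+tv)^4\bar g)=16\pi+\frac{16\,t}{\theta}\int_{S^2}\partial_rv\dd\omega+t^2\,Q(z,v)+t^3\,\mathcal R(z,t,v),
\]
where $Q$ is a quadratic form in $v$, and $Q$ and $\mathcal R$ have bounded derivatives in $(z,v)$ up to order three. If $v(\xi+\theta ry)=\sum_\ell\big(r^\ell\,Y_\ell(y)+r^{-\ell-1}Z_\ell(y)\big)$ for $r$ near $1$, with spherical harmonics $Y_\ell$ and $Z_\ell$ of degree $\ell$, then
\[
Q=-16\,\langle Y_0,Z_0\rangle+16\sum_{\ell\geq1}\Big[\frac{(\ell+1)(\ell+2)}{\ell}\,\|Z_\ell\|^2-3\,\langle Y_\ell,Z_\ell\rangle-\frac{\ell(\ell-1)}{\ell+1}\,\|Y_\ell\|^2\Big].
\]
\end{lem}

\begin{proof}
The existence of the expansion and the bounds follow from Proposition \ref{reduction} (i). To compute the coefficients, we may translate and scale so that $z=(0,1)$. Write $u=tf+O(t^2)$ and $v'=\partial_rv$. We have
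\[
\int_\Sigma H^2\dd\mu=\int_\Sigma\Big(\bar H+\frac{4\,t\,\partial_{\bar\nu}v}{1+tv}\Big)^2\dd\bar\mu .
\]
Here, $\bar H=2-t\,(\Delta+2)f+O(t^2)$ and $\int\bar H^2\dd\bar\mu=16\pi+t^2\int f\,\Delta(\Delta+2)f\dd\omega+O(t^3)$. Since $v$ is harmonic, $\int_\Sigma\partial_{\bar\nu}v\dd\bar\mu=\int_{S^2}v'\dd\omega$. This gives the linear term and
\[
Q=\int_{S^2}\big[f\,\Delta(\Delta+2)f-8\,v'\,(\Delta+2)f-16\,v\,v'+16\,(v')^2\big]\dd\omega .
\]
We decompose into spherical harmonics. The area constraint gives $f_0=-2v_0$, and $f_1=0$ by the definition of $X$. For $\ell\geq2$, the integral is stationary in $f_\ell$, so $f_\ell=-4v'_\ell/(\ell(\ell+1))$. Therefore,
\[
Q=16\,\langle v_0',v_0+v_0'\rangle+\sum_{\ell\geq1}\Big[\frac{32}{\ell(\ell+1)}\,\|v'_\ell\|^2-16\,\langle v_\ell,v'_\ell\rangle\Big].
\]
Now insert $v_\ell=Y_\ell+Z_\ell$ and $v_\ell'=\ell\,Y_\ell-(\ell+1)\,Z_\ell$.
\end{proof}

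For $v=|y|^{-1}$ and $z=(\xi,1)$, we have $Y_\ell=0$ and $Z_\ell=|\xi|^\ell\,\mathsf P_\ell(-|\xi|^{-1}\xi\cdot y)$, where $\mathsf P_\ell$ is the Legendre polynomial. Thus $\|Z_\ell\|^2=4\pi|\xi|^{2\ell}/(2\ell+1)$, and $Q((\xi,\theta),|y|^{-1})=\theta^{-2}G_1(\xi/\theta)$ with
\begin{equation}\label{G1}
G_1(\xi)=64\pi\sum_{\ell\geq1}\frac{(\ell+1)(\ell+2)}{\ell\,(2\ell+1)}\,|\xi|^{2\ell}.
\end{equation}
This is the power series of the function found in \cite[Lemma 22]{acws}.

Finally, let $v=|y|^{-1}+P$ with $P=\alpha_2P_2+\alpha_3P_3$, where $P_n$ is a homogeneous harmonic polynomial of degree $n$. Then $Y_\ell$ is the part of degree $\ell$ of $y\mapsto P(\xi+y)$, and $\langle Y_\ell,Z_\ell\rangle=4\pi\,Y_\ell(-\xi)/(2\ell+1)$. The contribution of $P_n$ to $Y_\ell(-\xi)$ is $(-1)^\ell\binom n\ell\alpha_nP_n(\xi)$. For $n=2$, the mixed terms in $Q$ add up to $4\pi\,(-16+32-\frac{48}5)\,\alpha_2P_2(\xi)$. With a numerical constant $c$ whose value we do not need, we obtain
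\begin{equation}\label{Q poly}
\begin{aligned}
Q((\xi,1),|y|^{-1}+P)={}&G_1(\xi)+\frac{128\pi}{5}\,\alpha_2\,P_2(\xi)+c\,\alpha_3\,P_3(\xi)\\
&-\frac{32}{3}\,\|\alpha_2P_2+\alpha_3\,\xi\cdot\bar DP_3\|^2-24\,\alpha_3^2\,\|P_3\|^2 .
\end{aligned}
\end{equation}

\begin{thebibliography}{99}

\bibitem{Bartnik} R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. 37 (1993), 31--71.

\bibitem{BO} R.~Beig and N.~\'O Murchadha, \emph{The Poincar\'e group as the symmetry group of canonical general relativity}, Ann. Physics 174 (1987), 463--498.

\bibitem{BE} S.~Brendle and M.~Eichmair, \emph{Large outlying stable constant mean curvature spheres in initial data sets}, Invent. Math. 197 (2014), 663--682.

\bibitem{CW} J.~Corvino and H.~Wu, \emph{On the center of mass of isolated systems}, Classical Quantum Gravity 25 (2008), 085008.

\bibitem{acws} M.~Eichmair and T.~Koerber, \emph{Large area-constrained Willmore surfaces in asymptotically Schwarzschild $3$-manifolds}, arXiv:2101.12665.

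\bibitem{EK} M.~Eichmair and T.~Koerber, \emph{The Willmore center of mass of initial data sets}, Comm. Math. Phys. 392 (2022), 483--516, arXiv:2201.12077.

\bibitem{EKMS} M.~Eichmair, T.~Koerber, J.~Metzger, and F.~Schulze, \emph{Huisken-Yau-type uniqueness for area-constrained Willmore spheres}, arXiv:2204.04102.

\bibitem{Huang} L.-H.~Huang, \emph{Foliations by stable spheres with constant mean curvature for isolated systems with general asymptotics}, Comm. Math. Phys. 300 (2010), 331--373.

\bibitem{HY} G.~Huisken and S.-T.~Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. 124 (1996), 281--311.

\bibitem{KW} J.~Kazdan and F.~Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{LMS} T.~Lamm, J.~Metzger, and F.~Schulze, \emph{Foliations of asymptotically flat manifolds by surfaces of Willmore type}, Math. Ann. 350 (2011), 1--78.

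\bibitem{Laurain} P.~Laurain, Habilitation thesis, 2019.

\bibitem{Nerz} C.~Nerz, \emph{Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry}, Calc. Var. Partial Differential Equations 54 (2015), 1911--1946.

\bibitem{PD} A.~Pe\~nuela Diaz, \emph{Foliations by critical surfaces of the Hawking energy in asymptotically flat initial data sets}, arXiv:2508.13782.

\bibitem{RT} T.~Regge and C.~Teitelboim, \emph{Role of surface integrals in the Hamiltonian formulation of general relativity}, Ann. Physics 88 (1974), 286--318.

\bibitem{Simon} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.

\end{thebibliography}

\end{document}
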